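\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Pm}{{\mathcal P}^{-}}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\eq}{eq}

\title[A direct proof of the Hurewicz correspondence]{A direct proof of the Hurewicz correspondence for types in stable theories}
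\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Goodrick, Kim and Kolesnikov proved that if a strong type $p$ in a stable theory has $k$-amalgamation for all $k\le n+1$, then its homology group $H_n(p)$ is isomorphic to a profinite abelian group $\Gamma_n(p)$ of elementary maps. We give a short, self-contained proof of this theorem. It works with the automorphism groups themselves instead of definable polygroupoids, and it needs from model theory only the basic properties of nonforking and the existence of codes for finite sets.
\end{abstract}

\maketitle

This paper concerns the homology groups that measure the failure of type amalgamation. Informally (see Section~1 for the definitions), a strong type $p$ has \emph{$k$-amalgamation} if algebraic closures of independent realizations of $p$, glued together like the boundary of a simplex with $k$ vertices, can always be placed inside the algebraic closure of $k$ independent realizations. Hrushovski~\cite{Hr} related the failure of $4$-amalgamation in stable theories to definable groupoids. Goodrick, Kim and Kolesnikov defined the groups $H_n(p)$ in~\cite{GKK2} and identified $H_2(p)$ with an automorphism group $\Gamma_2(p)$. In~\cite{GKK5} they proved the \emph{Hurewicz correspondence}: $H_n(p)\cong\Gamma_n(p)$ whenever $p$ has $k$-amalgamation for all $k\le n+1$.

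Theirs is the only proof for general $n$ that we know of. It attaches to each finite piece of a certain algebraic closure an $n$-ary polygroupoid and a finite abelian group, using the main construction of~\cite{GKK3}. It then arranges the polygroupoids in a directed system, adjusts their operations to make the system coherent, and passes to the limit. It also relies on earlier theorems that relate amalgamation to uniqueness and that represent homology classes by pockets.

The proof given here needs none of these constructions or theorems. It rests on one formula (Lemma~\ref{key}(2)): automorphisms $\sigma_0,\dots,\sigma_n$ of the $(n-1)$-faces of an $n$-simplex, each trivial on the smaller faces, are jointly elementary exactly when their alternating sum in $\Gamma_n(p)$ is zero. Two observations lead to the formula. First, the copy of $\Gamma_n(p)$ on one face can be carried to an independent face by exchanging one vertex at a time. By stationarity, no automorphism of the first face can then act nontrivially on it, so the group is abelian and all its copies are canonically identified. Second, the exchange of two adjacent vertices is an idempotent automorphism of this group, hence the identity. This produces the signs.

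We keep from~\cite{GKK5} the plan of defining the isomorphism by a cochain $\eps$, and the twisting argument for its surjectivity. The alternating sum appears in \cite{GKK3,GKK5} as a property of the group action on a polygroupoid. Here $\eps$ is by its definition a coboundary on each simplex, so there is no associativity law to prove. Our treatment of pockets is a simplified version of the cone and prism arguments of~\cite{GKK4}. Other borrowed ideas are credited where they are used.

Section~1 contains the definitions. In Section~2 we state Lemma~\ref{key} and deduce the theorem from it, and in Section~3 we prove the lemma.

\section{Notation and preliminaries}

{\bf Throughout, $T=T^{\eq}$ is a complete stable theory with monster model $\CM$, the set $B=\acl(B)$ is small, and $p\in S(B)$.} Elementary maps fix $B$ pointwise, and closures are taken over $B$. We use stationarity in the following form: the union of two elementary maps is elementary if their domains are independent over $B$ and so are their ranges.

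\subsection{Definition of the homology groups}

The notions in this subsection are those of \cite{GKK2,GKK5}. Write $\CC_B$ for the category whose objects are the small algebraically closed sets containing $B$ and whose morphisms are the elementary maps. Let $X$ be a downward-closed family of subsets of a finite set $u\subseteq\omega$, ordered by inclusion. The transition maps of a functor $f:X\to\CC_B$ are written $f^v_w:f(v)\to f(w)$.

\begin{definition}
The functor $f$ is a \emph{$p$-functor} if the following holds for each $w\in X$, where $C$ denotes the image of $f^\emptyset_w$. There are realizations $b_i$ ($i\in w$) of the nonforking extension of $p$ to $C$, independent over $C$, such that $f^{\{i\}}_w$ has image $\acl(Cb_i)$ and $f(w)=\acl(C\cup\{b_i:i\in w\})$.

An \emph{$n$-simplex} with \emph{support} $u$, where $|u|=n+1$, is a $p$-functor $f$ on $\CP(u)$ with $f(\emptyset)=B$. Its \emph{faces} are the restrictions $f|v:=f\restriction\CP(v)$ for $v\subseteq u$.
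\end{definition}

Let $\CS_n(p)$ be the set of $n$-simplices and $\CC_n(p)$ the free abelian group on it. If $f$ has support $u=\{u_0<\dots<u_n\}$, put
$$
\bd^if=f|(u\sm\{u_i\}),\qquad \bd f=\sum_{i=0}^n(-1)^i\bd^if .
$$
This defines a chain complex. Its cycles, boundaries and homology groups are $\CZ_n(p)$, $\CB_n(p)$ and $H_n(p)=\CZ_n(p)/\CB_n(p)$. A \emph{pocket} is a cycle $g'-g$, where $g$ and $g'$ are $n$-simplices with the same proper faces.

\begin{definition}
The type $p$ has \emph{$k$-amalgamation} if every $p$-functor on the family $\Pm(k)$ of proper subsets of $k=\{0,\dots,k-1\}$ extends to a $p$-functor on $\CP(k)$.
\end{definition}

A \emph{nonforking extension} $q$ of $p$ will always be one to a small algebraically closed set $C\supseteq B$, possibly $B$ itself. All notions for $q$ are defined with $C$ in place of $B$. If $p$ has $k$-amalgamation, so does $q$. Indeed, a $q$-functor on $\Pm(k)$ extends to a $p$-functor $g$ on $\CP(k)$, and $g$ becomes a $q$-functor once we move $g(k)$ by an automorphism of $\CM$ that turns $g^\emptyset_k$ into an inclusion.

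\subsection{The automorphism groups}

Fix a Morley sequence $(c_i:i<\omega)$ in $p$. The letters $r,s,t,u,v,w$ denote finite subsets of $\omega$, and we abbreviate $v\cup\{i\}$ to $vi$ and $v\sm\{i\}$ to $v\sm i$. Let $A_v=\acl(\{c_i:i\in v\})$. The sets $A_v$ for $v\subseteq u$, with the inclusions between them, form the \emph{standard simplex} $A|u$. For $\emptyset\ne v\subseteq u$ put
$$
D(v,u)=\dcl\Big(\bigcup_{i\in v}A_{u\sm i}\Big),\qquad K(v,u)=\Aut(A_u/D(v,u)).
$$
Thus $K(v,u)$ consists of the elementary permutations of $A_u$ that are trivial on every face whose support does not contain $v$. For $s\neq\emptyset$ and $j\notin s$, put
$$
G_s=K(s,s),\qquad \wt A_s=A_s\cap D(s,sj),\qquad \Gamma_s=\Aut(\wt A_s/D(s,s)).
$$
The group $\Gamma_n(p)$ is defined to be $\Gamma_{\{1,\dots,n\}}$.

Let $\pi:u\to u'$ be an increasing bijection. An elementary bijection $\theta:A_u\to A_{u'}$ is \emph{monotone} if $\theta(A_{\{i\}})=A_{\{\pi(i)\}}$ for all $i\in u$. In that case $\theta(A_v)=A_{\pi(v)}$ for all $v\subseteq u$. Monotone maps exist by stationarity, and the elements of $G_s$ are monotone.

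The next lemma is standard Galois theory; compare \cite[Lemma~3.3]{GKK1}.

\begin{lemma}\label{galois}
Let $s\ne\emptyset$ and $j\notin s$.
\begin{enumerate}
\item The set $\wt A_s$ does not depend on $j$. A monotone map $\theta:A_s\to A_{s'}$ takes $\wt A_s$ onto $\wt A_{s'}$, and so induces by conjugation an isomorphism $\theta_*:\Gamma_s\to\Gamma_{s'}$.
\item The group $\Gamma_s$ is profinite, and trivial if $|s|=1$. Restriction $G_s\to\Gamma_s$ is surjective.
\item An element $\sigma\in G_s$ is trivial on $\wt A_s$ if and only if it extends to an element of $K(s,sj)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $j'\notin s'$, stationarity extends $\theta$ to an automorphism of $\CM$ sending $c_j$ to $c_{j'}$. This takes $D(s,sj)$ onto $D(s',s'j')$, which proves (1); for the first assertion take $\theta=\id$.

If $|s|=1$, then $D(s,sj)=A_{\{j\}}$ and $\wt A_s=B$, so (2) is clear and (3) is stationarity. Let $|s|\ge2$, so that $A_s=\acl(D(s,s))$. The orbits of $\Gamma_s$ are finite, and $\Gamma_s$ is closed in the product of their symmetric groups. Each element of $\Gamma_s$ extends to an automorphism of $\CM$, which must preserve $A_s$. This gives (2).

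In (3), the ``if'' direction is immediate. Suppose that $\sigma$ is trivial on $\wt A_s$. Let $D=D(s,sj)$ and let $a$ be a finite tuple from $A_s$. The conjugates of $a$ over $D$ form a finite set of tuples from $A_s$. The code of this set lies in $A_s\cap D=\wt A_s$, so $\sigma$ fixes it, and $\sigma(a)\equiv_Da$. Hence $\sigma\cup\id_D$ extends to an automorphism of $\CM$. This automorphism preserves $A_s$ and fixes $c_j$, so it preserves $A_{sj}$.
\end{proof}

\section{Main result}

\begin{theorem}[{\cite[Theorem~2.1]{GKK5}}]\label{main}
Let $n\ge1$, and suppose that $p$ has $k$-amalgamation for $2\le k\le n+1$. Then $\Gamma_n(p)$ is a profinite abelian group and $H_n(p)\cong\Gamma_n(p)$.
\end{theorem}

We will derive the conclusion from the following condition, a local form of the boundary properties of~\cite{GKK1}.
\begin{itemize}
\item[$(*)_n$] The group $\Gamma_k(q)$ is trivial for every nonforking extension $q$ of $p$ and every $k$ with $1\le k<n$.
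\end{itemize}
At the end of the section, a short induction will show that the amalgamation hypothesis implies $(*)_n$.

A \emph{chart} of a simplex $f$ with support $u$ is a natural isomorphism $\Phi:f\to A|u$. In other words, it is a family of elementary bijections $\Phi_v:f(v)\to A_v$ with $\Phi_w\circ f^v_w=\Phi_v$ for $v\subseteq w\subseteq u$. Every simplex has a chart: by stationarity there is a map $\Phi_u$ sending the generators $b_i$ of $f(u)$ to the $c_i$, and we put $\Phi_v=\Phi_u\circ f^v_u$. If $\Phi$ is a chart and $\tau$ is a monotone permutation of $A_u$, then $\tau\Phi$ is another chart.

The following lemma is proved in Section~\ref{s:key}.

\begin{lemma}\label{key}
Assume $(*)_n$.
\begin{enumerate}
\item Let $f$ be a simplex with support $u$, and let $X\subseteq\CP(u)$ be a downward-closed family of sets of size less than $n$. Every natural isomorphism from $f\restriction X$ to $(A|u)\restriction X$ extends to a chart of~$f$.
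\item The group $\Gamma=\Gamma_n(p)$ is abelian, and there are surjective homomorphisms $\lambda:G_s\to\Gamma$, one for each $s$ of size $n$, with the following property. Let $t=\{t_0<\dots<t_n\}$ and $\sigma_i\in G_{t\sm t_i}$. Then $\sigma_0,\dots,\sigma_n$ have a common extension to an elementary permutation of $A_t$ if and only if
$$
\sum_{i=0}^n(-1)^i\lambda(\sigma_i)=0 .
$$
\end{enumerate}
\end{lemma}

{\bf Until the proof of Theorem~\ref{main}, we assume $(*)_n$.}

Choose a \emph{preferred} chart for every simplex of dimension less than $n$, in such a way that it restricts to the preferred charts of its faces. This is done by induction on the dimension, applying Lemma~\ref{key}(1) to the family of proper subsets of the support. For any simplex $g$ and any subset $v$ of its support with $|v|\le n$, let $\phi^g_v:g(v)\to A_v$ be the component at $v$ of the preferred chart of $g|v$, with $\phi^g_\emptyset=\id_B$.

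Call a chart $\Phi$ of $g$ \emph{good} if $\Phi_v=\phi^g_v$ whenever $|v|<n$. By Lemma~\ref{key}(1), every simplex of any dimension has a good chart. If $\Phi$ is good and $|s|=n$, then $\Phi_s\circ(\phi^g_s)^{-1}\in G_s$, and we put
$$
d_\Phi(s)=\lambda\big(\Phi_s\circ(\phi^g_s)^{-1}\big).
$$

\begin{definition}
For $g\in\CS_n(p)$ with support $t=\{t_0<\dots<t_n\}$ and a good chart $\Phi$ of $g$, let
$$
\eps(g)=\sum_{i=0}^n(-1)^id_\Phi(t\sm t_i).
$$
Extend $\eps$ linearly to a homomorphism $\CC_n(p)\to\Gamma$.
\end{definition}

The choice of $\Phi$ does not matter. If $\Psi$ is another good chart, then $d_\Psi(s)-d_\Phi(s)=\lambda(\Psi_s\Phi_s^{-1})$. The maps $\Psi_s\Phi_s^{-1}$ have the common extension $\Psi_t\Phi_t^{-1}$, so the alternating sum of these differences is zero.

We now show in turn that $\eps$ vanishes on boundaries, that the induced map $\ov\eps:H_n(p)\to\Gamma$ is surjective, and that it is injective.

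\begin{lemma}\label{cocycle}
The homomorphism $\eps$ vanishes on $\CB_n(p)$.
\end{lemma}

\begin{proof}
Let $h\in\CS_{n+1}(p)$, and compute all the values $\eps(\bd^ih)$ using the restrictions of one good chart $\Phi$ of $h$. In $\eps(\bd h)$, each term $d_\Phi(s)$ then occurs twice, with opposite signs.
\end{proof}

Let $f$ be a simplex of dimension at least $n$ and let $s$ be an $n$-element subset of its support. A \emph{twist at $s$} is an elementary permutation $\sigma$ of $f(s)$ such that $\sigma\circ f^v_s=f^v_s$ for all $v\subsetneq s$. Replacing $f^s_w$ by $f^s_w\circ\sigma$ for every $w\supsetneq s$ gives a functor $f^\sigma$. The images of the transition maps are unchanged, so $f^\sigma$ is a simplex. Moreover $f^\sigma|w=f|w$ unless $w\supsetneq s$. In particular, $g^\sigma-g$ is a pocket if $g\in\CS_n(p)$.

\begin{lemma}\label{twist}
Let $g\in\CS_n(p)$, let $s$ be an $n$-element subset of its support, and let $\gamma\in\Gamma$. There is a twist $\sigma$ at $s$ with $\eps(g^\sigma-g)=\gamma$.
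\end{lemma}

\begin{proof}
Say $g|s=\bd^ig$. A good chart $\Phi$ of $g$ becomes a good chart of $g^\sigma$ when $\Phi_s$ is replaced by $\Phi_s\circ\sigma$. Hence
$$
\eps(g^\sigma-g)=(-1)^i\lambda\big(\phi^g_s\circ\sigma\circ(\phi^g_s)^{-1}\big).
$$
As $\sigma$ varies, the argument of $\lambda$ runs through $G_s$, and $\lambda$ is surjective.
\end{proof}

For injectivity we need a supply of boundaries. Let $f$ be a simplex with support $s\subseteq u$ and chart $\Phi$. To \emph{insert} $f$ into $A|u$, replace the face $A|s$ by $f$, and use $\Phi_v$ as the transition map $f(v)\to A_w$ when $v\subseteq s\cap w$ and $w\not\subseteq s$. The result is naturally isomorphic to $A|u$, so it is a simplex, and $f$ is one of its faces. Two simplices with disjoint supports can be inserted at the same time.

\begin{lemma}\label{pockets}
The classes of pockets generate $H_n(p)$. A pocket $g'-g$ with $\eps(g'-g)=0$ is a boundary.
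\end{lemma}

\begin{proof}
We first claim that \emph{an $n$-cycle $z$ is a boundary if its simplices can be given charts that agree on common $(n-1)$-faces}. Take $m$ larger than every index occurring in $z$. If $f$ is a simplex of $z$ or an $(n-1)$-face of one, with support $s$, let $\kappa f$ be the result of inserting $f$ into $A|sm$ along its given chart. Extend $\kappa$ linearly. For each simplex $g$ of $z$ we have $\bd\kappa g=\kappa\bd g+(-1)^{n+1}g$. Thus $\bd\kappa z=(-1)^{n+1}z$, proving the claim.

Now let $z=\sum a_g\,g$ be any $n$-cycle. If $g$ has support $t$, let $g^0$ be the simplex with the same proper faces as $g$, with $g^0(t)=A_t$, and with $(g^0)^v_t=\phi^g_v$ for $v\subsetneq t$. The preferred charts of its proper faces, together with $\id_{A_t}$, form a chart of $g^0$. By the claim, the cycle $\sum a_g\,g^0$ is a boundary. Hence $[z]=\sum a_g[g-g^0]$.

Finally, let $g'-g$ be a pocket with support $t$ and $\eps(g')=\eps(g)$. Take good charts $\Phi$ of $g$ and $\Psi$ of $g'$. For each $n$-element $s\subseteq t$ we have $\phi^g_s=\phi^{g'}_s$, so $\lambda(\Psi_s\Phi_s^{-1})=d_\Psi(s)-d_\Phi(s)$. The alternating sum of these elements is zero. By Lemma~\ref{key}(2), the maps $\Psi_s\Phi_s^{-1}$ have a common extension $\tau$ to $A_t$, which is necessarily monotone. The charts $\tau\Phi$ and $\Psi$ agree on all proper faces, and the claim applies again.
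\end{proof}

\begin{proposition}\label{iso}
The map $\ov\eps:H_n(p)\to\Gamma$ is an isomorphism.
\end{proposition}

\begin{proof}
For $g\in\CS_n(p)$ and $\gamma\in\Gamma$, let $\rho_g(\gamma)$ be the class of any pocket $g'-g$ with $\eps(g'-g)=\gamma$. Such a pocket exists by Lemma~\ref{twist}, and its class is unique by Lemma~\ref{pockets}.

We show that $\rho_g$ does not depend on $g$. Suppose first that $g_0=\bd^ih$ and $g_1=\bd^{i+1}h$ for some $h\in\CS_{n+1}(p)$, and let $s$ be the intersection of their supports. Given $\gamma$, choose a twist $\sigma$ at $s$ with $\eps(g_0^\sigma-g_0)=\gamma$. The twist does not affect the other $n$-faces of $h$, so
$$
(-1)^i\,\bd(h^\sigma-h)=(g_0^\sigma-g_0)-(g_1^\sigma-g_1).
$$
The two pockets on the right therefore have the same class and, by Lemma~\ref{cocycle}, the same value of $\eps$. Thus $\rho_{g_0}=\rho_{g_1}$. It follows that $\rho_g$ is the same for all $n$-faces $g$ of an $(n+1)$-simplex. Changing one vertex at a time, we see that it is the same for all $n$-faces of any simplex. By insertion, two $n$-simplices with disjoint supports are faces of one simplex. Since any two $n$-simplices can be compared with a third whose support is disjoint from both, all the maps $\rho_g$ coincide. Call this map $\rho$.

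The identity $g''-g=(g''-g')+(g'-g)$ now shows that $\rho$ is a homomorphism. Its image contains the class of every pocket, so it is surjective by Lemma~\ref{pockets}. As $\ov\eps\circ\rho=\id_\Gamma$, the maps $\rho$ and $\ov\eps$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Lemma~\ref{galois}(2), Lemma~\ref{key}(2) and Proposition~\ref{iso}, it is enough to prove $(*)_n$. The condition $(*)_1$ is vacuous. Assume $(*)_k$, where $1\le k<n$, and let $q$ be a nonforking extension of $p$. Then $q$ also satisfies $(*)_k$, so the results above apply to $q$ in dimension $k$.

Let $\gamma\in\Gamma_k(q)$. Take $h\in\CS_{k+1}(q)$ with support $k+2$ and put $g=\bd^0h$. By Lemma~\ref{twist} there is a pocket $g'-g$ with $\eps(g'-g)=\gamma$. The simplices $g',\bd^1h,\dots,\bd^{k+1}h$ agree on their overlaps, so they form a $q$-functor on $\Pm(k+2)$. Since $k+2\le n+1$, amalgamation extends this functor to some $h'\in\CS_{k+1}(q)$. Then $g'-g=\bd(h'-h)$, and Lemma~\ref{cocycle} gives $\gamma=0$. This proves $(*)_{k+1}$.
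\end{proof}

We also obtain the form of the correspondence stated in the abstract of~\cite{GKK5}.

\begin{corollary}
Suppose that $H_k(q)=0$ for every nonforking extension $q$ of $p$ and every $k$ with $2\le k<n$. Then $H_n(p)\cong\Gamma_n(p)$.
\end{corollary}

\begin{proof}
The condition $(*)_2$ holds by Lemma~\ref{galois}(2). If $(*)_k$ holds and $2\le k<n$, then $\Gamma_k(q)\cong H_k(q)=0$ for all $q$ by Proposition~\ref{iso}, so $(*)_{k+1}$ holds. Hence $(*)_n$ holds, and Proposition~\ref{iso} applies.
\end{proof}

\section{Proof of Lemma~\ref{key}}
\label{s:key}

We assume $(*)_n$ in this section. The only earlier result that we use is Lemma~\ref{galois}.

\subsection{Extending automorphisms and charts}

The results of this subsection are local versions of known consequences of the boundary properties; see \cite[Lemma~1.5]{DKM}, \cite[Lemma~4.4]{GKK1}, \cite[Section~1]{GKK3} and \cite[Section~1]{EKZ}. The last of these, following~\cite{Hr}, also chooses compatible isomorphisms inductively, as we did for the preferred charts.

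\begin{lemma}\label{extension}
Let $v\subseteq w\subseteq u$ and $1\le|v|<n$. Every element of $K(v,w)$ extends to an element of $K(v,u)$.
\end{lemma}

\begin{proof}
By induction we may assume $u=wj$ with $j\notin w$. Let $q$ be the nonforking extension of $p$ to $A_{w\sm v}$. The $c_i$ with $i\notin w\sm v$ form a Morley sequence in $q$. Computed for $q$ and this sequence, the groups $G_v$ and $K(v,vj)$ are our $K(v,w)$ and $K(v,wj)$. Since $\Gamma_{|v|}(q)$ is trivial, Lemma~\ref{galois}(3) gives the extension.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}(1)]
Let $\eta$ be the given natural isomorphism. Start with any chart $\Phi$ of $f$; it satisfies $\Phi_\emptyset=\id_B=\eta_\emptyset$. List the nonempty members of $X$ in order of nondecreasing size, and suppose that $\Phi$ agrees with $\eta$ at all sets listed before $v$. Then $\eta_v\Phi_v^{-1}\in G_v$, and by Lemma~\ref{extension} this map extends to some $\tau\in K(v,u)$. The map $\tau$ preserves $A_{\{i\}}$ for $i\in v$ and fixes it for $i\notin v$, so $\tau\Phi$ is a chart. It agrees with $\eta$ at $v$. It still agrees with $\eta$ at the earlier sets, because none of them contains $v$. Replace $\Phi$ by $\tau\Phi$ and continue down the list.
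\end{proof}

\subsection{Exchanging vertices}

For $n=1$ the group $\Gamma$ is trivial and Lemma~\ref{key}(2) is stationarity. {\bf From now on, $n\ge2$.}

For $v\subseteq u$ with $|v|=n-1$, let $L(v,u)$ be the group of those $\tau\in K(v,u)$ that fix $A_v$ pointwise. Such a $\tau$ fixes $A_{\{i\}}$ for every $i\in u$, so it restricts to an element of $L(v,w)$ whenever $v\subseteq w\subseteq u$. For $a\in u\sm v$ we have $L(v,va)=G_{va}$, and we write $\tau_a\in\Gamma_{va}$ for the restriction of $\tau$ to $\wt A_{va}$. By Lemmas~\ref{galois}(2) and~\ref{extension},
\begin{equation}\label{onto}
\tau\mapsto\tau_a\ \text{ is a surjective homomorphism }L(v,u)\to\Gamma_{va}.
\end{equation}
The next argument is the familiar one behind Goursat's lemma.

\begin{lemma}\label{exchange}
Let $|v|=n-1$ and let $a,b\notin v$ be distinct. There is a unique isomorphism $\mu^v_{ab}:\Gamma_{va}\to\Gamma_{vb}$ such that $\mu^v_{ab}(\tau_a)=\tau_b$ for all $\tau\in L(v,vab)$.
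\end{lemma}

\begin{proof}
By \eqref{onto} and symmetry, it suffices to show that $\tau_a=\id$ implies $\tau_b=\id$. If $\tau_a=\id$, then by Lemma~\ref{galois}(3) some $\nu\in K(va,vab)$ agrees with $\tau$ on $A_{va}$. Then $\nu^{-1}\tau$ fixes both $D(v,vab)$ and $A_{va}$ pointwise, so it belongs to $K(vb,vab)$ and is trivial on $\wt A_{vb}$. Since $\nu$ fixes $A_{vb}$ pointwise, $\tau$ is trivial on $\wt A_{vb}$ as well.
\end{proof}

A monotone map $\theta$ whose underlying bijection takes $v,a,b$ to $v',a',b'$ conjugates $L(v,vab)$ onto $L(v',v'a'b')$. Writing $\theta_*$ for the maps induced by its restrictions, we get
\begin{equation}\label{natural}
\theta_*\circ\mu^v_{ab}=\mu^{v'}_{a'b'}\circ\theta_* .
\end{equation}

\begin{lemma}\label{rigid}
Let $|s|=n$. Every monotone map $\theta:A_s\to A_s$ induces the identity on $\Gamma_s$. In particular, $\Gamma_s$ is abelian.
\end{lemma}

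\begin{proof}
Take an $n$-element set $r$ disjoint from $s$. Exchange the elements of $s$ for those of $r$ one at a time, and let $\mu:\Gamma_s\to\Gamma_r$ be the composite of the corresponding isomorphisms from Lemma~\ref{exchange}. By stationarity, $\theta\cup\id_{A_r}$ extends to a monotone permutation of $A_{s\cup r}$. Applying \eqref{natural} to this permutation at each exchange gives $\id\circ\mu=\mu\circ\theta_*$. Hence $\theta_*=\id$. For $\theta\in G_s$, this says that every inner automorphism of $\Gamma_s$ is trivial.
\end{proof}

It follows that for $|s|=|s'|=n$, all monotone maps $A_s\to A_{s'}$ induce the same isomorphism $\Gamma_s\to\Gamma_{s'}$. These isomorphisms are compatible with composition. We use them to identify every such $\Gamma_s$ with $\Gamma=\Gamma_n(p)$, written additively. Each $\theta_*$ is now the identity of $\Gamma$, and each $\mu^v_{ab}$ is an automorphism of $\Gamma$.

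\begin{lemma}\label{adjacent}
If $a<b$ and no element of $v$ lies between $a$ and $b$, then $\mu^v_{ab}=\id_\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{natural}, for such triples the automorphism $\mu=\mu^v_{ab}$ depends only on the number of elements of $v$ below $a$. We may therefore spread out the indices and assume that $e=b+1$ is not in $v$. Then $\mu^v_{ab}=\mu^v_{ae}=\mu^v_{be}=\mu$. For every $\tau\in L(v,vabe)$,
$$
\mu(\tau_a)=\tau_e=\mu(\tau_b)=\mu(\mu(\tau_a)).
$$
By \eqref{onto}, $\mu=\mu\circ\mu$. Since $\mu$ is invertible, it is the identity.
\end{proof}

\subsection{The alternating sum}

\begin{proof}[Proof of Lemma~\ref{key}(2)]
The group $\Gamma$ is abelian by Lemma~\ref{rigid}. Let $\lambda:G_s\to\Gamma_s=\Gamma$ be restriction, which is surjective by Lemma~\ref{galois}(2).

Fix $t=\{t_0<\dots<t_n\}$. The tuples $(\sigma_0,\dots,\sigma_n)$ that have a common extension form a subgroup of $\prod_iG_{t\sm t_i}$. By Lemma~\ref{galois}(3), a tuple that is trivial outside the $i$-th place lies in this subgroup if and only if $\lambda(\sigma_i)=0$. Hence the subgroup is the full preimage of a subgroup $E\le\Gamma^{n+1}$, and
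\begin{equation}\label{single}
(\gamma,0,\dots,0)\in E\iff\gamma=0 .
\end{equation}

Let $i<n$ and $v=t\sm\{t_i,t_{i+1}\}$. Any $\tau\in L(v,t)$ is trivial on $A_{t\sm t_k}$ for $k\ne i,i+1$. Its restrictions to the two remaining faces have the same image in $\Gamma$ by Lemma~\ref{adjacent}, and by \eqref{onto} this image can be any $\gamma\in\Gamma$. So $E$ contains all the tuples
$$
(0,\dots,0,\gamma,\gamma,0,\dots,0).
$$
Subtracting such tuples to clear the coordinates from right to left, we find that any $(\gamma_0,\dots,\gamma_n)\in\Gamma^{n+1}$ is congruent modulo $E$ to
$$
\Big(\sum_{i=0}^n(-1)^i\gamma_i,\ 0,\ \dots,\ 0\Big).
$$
By \eqref{single}, it lies in $E$ exactly when $\sum_i(-1)^i\gamma_i=0$.
\end{proof}

\end{document}
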